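# Quark and Gluon Contents of a Lepton from the Hadronic Vacuum Polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quark and gluon parton distribution functions (PDFs) of a lepton are at present obtained from a model of QCD at low scales. At order $\alpha^2$, we replace the model by an $\overline{\rm MS}$ matching formula that is non-perturbative in QCD and holds for any ratio of the lepton mass to the hadronic scale. The total momentum of the quarks and gluons then follows in closed form from the measured cross section for $e^+e^-\to$ hadrons. So do the hadronic corrections to the photon and valence-lepton PDFs at every $x$. At the scale $M_Z$ and at this order, colored partons carry $0.103\%$ of the momentum of an electron and $0.050\%$ of that of a muon, with a hadronic uncertainty below 2%. The published leading-logarithmic values are $0.125\%$ and $0.041\%$. If the input PDFs are non-negative, the same data also bound the quark and gluon contents separately.

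## 1 Introduction

Quarks and gluons inside the beams are a leading source of jets at a multi-TeV lepton collider. Han, Ma and Xie [1] computed their PDFs at leading-logarithmic (LL) accuracy. They let photons split into massless quarks from the lepton mass upward, and switched on QCD at a chosen scale $\mu_{\rm QCD}$.

Later work also models the low scales. The cutoff is kept in LePDF [2] and in the recent Whizard implementation [3], whose authors note that it should ultimately come from data or from the lattice. Frixione and Stagnitto [4] use an infrared-finite form of $\alpha_s$ instead, and small-$x$ resummation has been developed with muon PDFs in view [5]. Qiu and Watanabe [6] model the input at the charm mass. Two-loop initial conditions are known for free massive fermions [7], but they do not describe light quarks.

The usual variations of these models leave one quantity untested, the total colored momentum
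$$
h=\langle x_q\rangle+\langle x_g\rangle .\tag{1.1}
$$
QCD splittings conserve $h$. At LL accuracy and order $\alpha^2$, it therefore depends on neither $\mu_{\rm QCD}$ nor the form of $\alpha_s$. We determine it from data, including its single-logarithmic and constant terms.

We build on several earlier ideas.

- Convolutions of a photon flux with virtual-photon structure go back to Refs. [8].
- Frankfurt and Gurvich [9] found the momentum sum rules for transverse and longitudinal photons. We rederive them in the $d$-dimensional form needed here.
- Our treatment of the ultraviolet region follows the LUXqed method for the proton [10].
- The dispersive treatment of hadron emission follows Ref. [11].

To our knowledge, the lepton sum rule (2.13), the $\overline{\rm MS}$ boundary conditions (2.7) and (2.15), and the bounds of Sec. 3.2 are new.

Section 2 derives the PDFs, Sec. 3 evaluates the momentum fractions, and Sec. 4 concludes. Appendix A contains the ultraviolet integrals and checks against known two-loop results.

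## 2 The parton distribution functions at order $\alpha^2$

We consider an unpolarized lepton of mass $m$ in QED and QCD. The factorization scale is $\mu$, and $Q^2$ denotes a photon virtuality. With $\alpha=\alpha(0)$ and a sum over active flavors, let
$$
a=\frac{\alpha}{2\pi},\qquad \kappa=\frac{\alpha}{3\pi}N_c\sum_q e_q^2,\qquad L=\ln\frac{\mu^2}{m^2}.
$$
The measured ratio $R(s)$ gives the spacelike hadronic running of $\alpha$,
$$
\Delta(Q^2)=\int ds\,\sigma(s)\frac{Q^2}{s+Q^2},\qquad \sigma(s)=\frac{\alpha R(s)}{3\pi s}.\tag{2.1}
$$
We also need
$$
D(Q^2)=\frac{d\Delta}{d\ln Q^2},\qquad I(Q^2)=\int_0^{Q^2}\frac{dt}{t}\Delta(t),\qquad J(Q^2)=\int_{Q^2}^\infty\frac{dt}{t^2}\Delta(t).
$$
The hadronic $\overline{\rm MS}$ self-energy $\Pi$ is normalized so that the effective photon Lagrangian is $-\frac14F(1+\Pi)F$. Its standard short-distance expansion at $Q^2=\mu^2$ gives
$$
\Pi(Q^2)=\Pi_0-\Delta(Q^2),\qquad
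\Pi_0=\Delta(\mu^2)+\kappa\Big[\frac53+\Big(\frac{55}{12}-4\zeta_3\Big)\frac{\alpha_s}{\pi}+\dots\Big].\tag{2.2}
$$

We neglect terms of order $\alpha^3$ and powers of $M^2/\mu^2$, where $M$ is the largest of $m$, the hadronic scale and the active quark masses. We never expand in $\alpha_s$ at a low scale, and we do not expand in $m/\Lambda_{\rm QCD}$.

### 2.1 Quark and gluon PDFs

Let $p$ be the lepton momentum and $n$ the light-like vector with $p^+=n\cdot p$. We work in $d=4-2\epsilon$ dimensions and in the gauge $n\cdot A=0$, which removes the electromagnetic Wilson lines. Up to its standard normalization, a bare PDF is
$$
f_i^B(x)\propto\sum_{\mathcal F}\delta\big(p^+-xp^+-p_{\mathcal F}^+\big)\,\big|\langle\mathcal F|\Phi_i(0)|\ell(p)\rangle\big|^2,\tag{2.3}
$$
where $\Phi_i$ is the parton field with its color Wilson line.

Take $i$ colored and $x>0$. If $\Phi_i$ were disconnected from the lepton, it would have to create a state of negative plus-momentum from the vacuum. The first non-zero amplitude is therefore one-photon exchange. Its square is the complete $\mathcal O(\alpha^2)$ PDF, to all orders in QCD.

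Let the photon have momentum $k=p-p'$, with $k^+=yp^+$. Since the outgoing lepton is on shell,
$$
Q^2=-k^2=\frac{k_T^2+y^2m^2}{1-y}\ \ge\ Q_y^2\equiv\frac{y^2m^2}{1-y}.
$$
The numerator of the photon propagator is
$$
-g^{\mu\nu}+\frac{k^\mu n^\nu+n^\mu k^\nu}{k^+}=\sum_T\xi_T^\mu\xi_T^\nu+k^2\frac{n^\mu n^\nu}{(k^+)^2},\tag{2.4}
$$
where $n\cdot\xi_T=k\cdot\xi_T=0$. We set $\xi_L=Qn/k^+$.

The hadronic factor depends only on the vectors $k$ and $n$, so it is diagonal in the basis $\xi_T,\xi_L$. Its entries define the virtual-photon PDFs $f_{i/T}(z,Q^2)$ and $f_{i/L}(z,Q^2)$, with $z=x/y$.

The lepton tensor is $2(p^\mu p'^\nu+p'^\mu p^\nu)-Q^2g^{\mu\nu}$. Its transverse sum is $4k_T^2/y^2+2(1-\epsilon)Q^2$, and its longitudinal component is $4Q^2(1-y)/y^2$. These equal $2Q^2\phi_\lambda/y$, with
$$
\phi_T=P-\epsilon y-\frac{2m^2y}{Q^2},\qquad \phi_L=\frac{2(1-y)}{y},\qquad P=\frac{1+(1-y)^2}{y}.\tag{2.5}
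$$
Including the lepton phase space, we obtain
$$
f_i^B(x)=a\int_x^1\frac{dy}{y}\int_{Q_y^2}^\infty\frac{dQ^2}{Q^2}\,N_\epsilon\sum_{\lambda=T,L}\phi_\lambda\,f^B_{i/\lambda}\Big(\frac xy,Q^2\Big),
\qquad N_\epsilon=\frac{(\mu^2e^{\gamma_E}/k_T^2)^\epsilon}{\Gamma(1-\epsilon)}.\tag{2.6}
$$

The renormalized PDF is $\sum_jZ_{ij}\otimes f_j^B+Z_{i\gamma}\otimes f_\gamma^B+Z_{i\ell}$, with $j$ colored. The $\mathcal O(\alpha)$ photon PDF is itself given by Eq. (2.6), with $f_{\gamma/T}=\delta(1-z)$ and $f_{\gamma/L}=0$. The first two terms therefore replace $f^B_{i/\lambda}$ by its renormalized value. The last term is a pure pole. Hence $f_i$ is the $\epsilon^0$ term of Eq. (2.6) evaluated with renormalized photon PDFs.

We split the integral at $(1-y)Q^2=\mu^2$. The lower part is finite at $\epsilon=0$. The upper part involves only short distances and is computed in App. A.1. The result is
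$$
f_i(x,\mu)=a\int_x^1\frac{dy}{y}\bigg[\int_{Q_y^2}^{\mu^2/(1-y)}\frac{dQ^2}{Q^2}\sum_\lambda\phi_\lambda\,f_{i/\lambda}\Big(\frac xy,Q^2,\mu\Big)+C_i\Big(y,\frac xy\Big)\bigg].\tag{2.7}
$$
The $C_i$ are power series in $\alpha_s(\mu)$ and contain no low scale. At lowest order $C_g=0$, and for each quark or antiquark
$$
C_q=aN_ce_q^2\Big\{P\Big[p_z\Big(\frac{w^2}{4}+\frac{\zeta_2}{2}\Big)-\frac w2\Big]-\frac y2(p_zw-1)+2\phi_L\,z\bar z\,w\Big\},\tag{2.8}
$$
where $\bar z=1-z$, $p_z=z^2+\bar z^2$ and $w=\ln[(1-y)/(z\bar z)]$.

Reference [4] objected that a construction from photon PDFs relies on an approximate flux and needs those PDFs at scales near $m$. In Eq. (2.7) the flux is exact at this order, and the photon PDFs enter only at the perturbative factorization scale $\mu$.

### 2.2 The momentum sum rule

The sum of the second moments of the quark and gluon operators is the component $T^{++}$ of the QCD energy-momentum tensor. Its insertion at zero momentum is generated by the constant change of metric $\delta g^{\mu\nu}=\eta\,n^\mu n^\nu$, which preserves the determinant.

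A constant metric is flat. For a plane wave with fixed $k_\mu$ and $\xi_\mu$, the quadratic QCD effective action therefore keeps the form
$$
\Gamma\propto\Pi^B(-k^2)\,\big[(k\cdot\xi)^2-k^2\xi^2\big].
$$
Both polarizations satisfy $n\cdot\xi=0$, so only $k^2$ changes with $\eta$. For $\xi_T$ we have $\xi^2=-1$ and $k\cdot\xi=0$. For $\xi_L$ we have $\xi^2=0$, and $(k\cdot\xi)^2=Q^2$ is held fixed.

The normalization is set by the Maxwell action, $\Pi^B\to1$, for which a transverse photon has momentum fraction one. Differentiating with respect to $k^2$, the moments $M_\lambda=\sum_i\int_0^1dz\,z f_{i/\lambda}$ are
$$
M_T=\Pi-D,\qquad M_L=D.\tag{2.9}
$$
Here we have replaced $\Pi^B$ by $\Pi$. This is correct because the only counterterm of $T^{++}$ at this order is a pure pole times the Maxwell tensor, and it must cancel the poles of $\Pi^B$. Equation (2.9) is the sum rule of Ref. [9], now valid in $\overline{\rm MS}$ for general $\epsilon$.

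Taking the second moment of Eq. (2.6) gives $h=a\int_0^1dy\,y\,(X+Y)$, where
$$
X=\bigg[\int_{Q_y^2}^\infty\frac{dQ^2}{Q^2}N_\epsilon\,\phi_T\,\Pi\bigg]_{\epsilon^0},\qquad
Y=\bigg[\int_{Q_y^2}^\infty\frac{dQ^2}{Q^2}N_\epsilon\,(\phi_L-\phi_T)\,D\bigg]_{\epsilon^0}.\tag{2.10}
$$
Let $b=\ln(1-y)$. Above $\mu^2$ we may use $\Pi=\kappa[\ln(\mu^2/Q^2)+5/3]$, so at the splitting point
$$
\Delta=\Pi_0-\kappa\Big(b+\frac53\Big),\qquad I=I(\mu^2)-b\,\Pi_0+\kappa\Big(\frac{b^2}{2}+\frac{5b}{3}\Big).
$$
The lower parts of Eq. (2.10) now follow from the definitions of $I$ and $J$, with one integration by parts in $Y$. Adding the upper parts, Eq. (A.3), gives
$$
\begin{aligned}
X={}&\Pi_0\Big[P\ln\frac{\mu^2}{Q_y^2}-\phi_L\Big]-P\big[I(\mu^2)-I(Q_y^2)\big]+2m^2yJ(Q_y^2)\\
&-\kappa\Big[P\Big(\frac{b^2}{4}+\frac{5b}{6}-\frac{14}{9}\Big)+\frac y2\Big(b+\frac53\Big)\Big],
\end{aligned}\tag{2.11}
$$
$$
Y=-y\Pi_0+(y-\phi_L)\Delta(Q_y^2)+2m^2yJ(Q_y^2)+\kappa y\Big(\frac b2+\frac43\Big).\tag{2.12}
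$$

For the $y$ integral we use
$$
\int_0^1dy\,yP\,\{1,\,-2\ln y,\,b,\,b^2\}=\Big\{\frac43,\,\frac{29}{9},\,-\frac{10}{9},\,\frac{56}{27}\Big\},\qquad\int_0^1dy\,y^2b=-\frac{11}{18}.
$$
In the terms containing $I(Q_y^2)$, $J(Q_y^2)$ and $\Delta(Q_y^2)$, we write the argument of $\Delta$ as $m^2u^2/(1-u)$ and exchange the integrations. Their weights in $du$ are, respectively,
$$
\frac{2-u}{u}\Big[1+\frac{(1-u)^2}{3}\Big],\qquad\frac43(2-u),\qquad u^2-2(1-u).
$$
Collecting terms yields our main result,
$$
\boxed{\,h(\mu)=\frac{\alpha}{2\pi}\bigg[\Big(\frac43L+\frac79\Big)\Pi_0-\frac43I(\mu^2)+\rho+\Big(\frac{143}{54}+\mathcal O(\alpha_s(\mu))\Big)\kappa\bigg]\,}\tag{2.13}
$$
with the finite-mass term
$$
\rho=\int_0^1du\,\Big(\frac{8}{3u}-2+2u+\frac{2u^2}{3}\Big)\,\Delta\Big(\frac{m^2u^2}{1-u}\Big).\tag{2.14}
$$

Two features deserve comment.

- All long-distance QCD enters through $\Delta$ at spacelike momenta. This function also gives the leading hadronic term of the muon $g-2$, and it can be taken from data or from the lattice.
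- For $m\ll\Lambda_{\rm QCD}$, $\rho$ vanishes and $h$ is linear in $\ln m$. The prescription of Ref. [1] gives $h=\frac23a\kappa L^2$ at this order. Its $\ln^2m$ term comes from quark pairs produced far below the hadronic threshold, and no choice of $\mu_{\rm QCD}$ removes it.

### 2.3 Photon and valence-lepton PDFs

A consistent input set also needs the hadronic corrections to the colorless partons. Let $\bar a=a(1+\Pi_0)$ be the coupling with hadronic loops renormalized in $\overline{\rm MS}$.

For the photon, the only hadronic effect at order $\alpha^2$ is the self-energy on the photon line, once in the amplitude and once in its conjugate. In terms of renormalized fields, the integrand $a\phi_T$ becomes $\bar a\phi_T(1-2\Pi)$.

For the valence lepton at $x=1-y<1$, the state $\mathcal F$ is a photon or a hadronic system of mass squared $s$, with weight $\delta(s)+\sigma(s)$. Keep the variable $Q^2=(k_T^2+y^2m^2)/(1-y)$. The lepton propagator then has denominator $(1-y)(Q^2+s)/y$. Its instantaneous part is removed by the light-cone projection in $\Phi_\ell$, so the lepton tensor is the same as before. Equation (2.4) at $k^2=s$ gives
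$$
\begin{aligned}
f_\ell^B(1-y)&=a\int_{Q_y^2}^\infty dQ^2N_\epsilon\int ds\,[\delta(s)+\sigma(s)]\frac{Q^2\phi_T+s\phi_L}{(Q^2+s)^2}\\
&=a\int_{Q_y^2}^\infty\frac{dQ^2}{Q^2}N_\epsilon\big[\phi_T(1+\Delta)+(\phi_L-\phi_T)D\big].
\end{aligned}
$$
At this order $a(1+\Delta)=\bar a(1-\Pi)$, and in both channels the remaining counterterms are pure poles. Therefore
$$
\begin{aligned}
f_\gamma(y,\mu)&=\bar aP\Big(\ln\frac{\mu^2}{y^2m^2}-1\Big)-2aX,\\
f_\ell(1-y,\mu)&=\bar aP\Big(\ln\frac{\mu^2}{y^2m^2}-1\Big)-aX+aY.
\end{aligned}\tag{2.15}
$$
The first terms are the known one-loop PDFs [12]. The purely leptonic two-loop terms [7] are to be added, and lepton-number conservation fixes the endpoint $x=1$.

The difference of the two lines is $a(X+Y)$. The momentum lost by the lepton and not found in the photon thus equals $h$. Since this subsection did not use Eq. (2.9), it gives an independent derivation of Eq. (2.13).

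## 3 Momentum fractions of electron and muon beams

### 3.1 The total colored momentum

We use the parametrization of the data by Burkhardt and Pietrzyk [13], $\Delta=c_0+c_1\ln(1+c_2Q^2)$. In each interval, $I$ is the increment of $c_0\ln Q^2-c_1{\rm Li}_2(-c_2Q^2)$, so it can be evaluated by hand.

| $Q$ [GeV] | $10^3c_0$ | $10^3c_1$ | $c_2$ [GeV$^{-2}$] | Contribution to $I$ |
|---|---|---|---|---|
| 0–0.7 | 0 | 2.3092 | 3.9925 | 0.00326 |
| 0.7–2 | 0 | 2.2333 | 4.2192 | 0.00917 |
| 2–4 | 0 | 2.4402 | 3.2497 | 0.01116 |
| 4–10 | 0 | 2.7340 | 2.0995 | 0.02227 |
| 10–$M_Z$ | 1.0485 | 2.9431 | 1 | 0.09334 |

*Table 1. The hadronic input.*

At $\mu=M_Z$ with five flavors,
$$
\Delta=0.02761(36),\qquad\kappa=0.002839,\qquad\Pi_0=0.03232,\qquad I=0.1392 .
$$
For the electron, $L=24.18$ and $\rho$ is negligible. For the muon, $L=13.52$ and $\rho=0.0010$. Equation (2.13) gives
$$
h_e(M_Z)=1.03\times10^{-3},\qquad h_\mu(M_Z)=5.00\times10^{-4}.\tag{3.1}
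$$

An error in $R(s)$ at low $s$ enters $h$ with a weight smaller than $a(\frac43L+\frac79)$ per unit of $\Delta$. The quoted error on $\Delta$ thus gives less than 2% for either lepton. The whole $143/54$ term is also below 2% of $h$, so its $\mathcal O(\alpha_s(M_Z))$ correction should be negligible.

Higher QED orders can be estimated from Ref. [1]. The $\mathcal O(\alpha^2)$ truncation of that calculation gives $0.129\%$ and $0.040\%$, against the resummed $0.125\%$ and $0.041\%$. We therefore expect a few percent, which standard evolution from our boundary conditions would resum.

The differences between Eq. (3.1) and the LL values are about 20% and have opposite signs. For the electron, the removal of quark production below threshold dominates. For the muon, the subleading logarithms dominate. The ratio $h_e/h_\mu$ falls from 3.0 to 2.1.

### 3.2 Quarks and gluons separately

The vacuum polarization does not fix how $h$ is shared. It does bound the sharing if the PDFs are non-negative at an input scale $\mu_0$. This holds in the LL models, but it is an additional assumption in $\overline{\rm MS}$ [14]. We use it only in this subsection.

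Let $g=\langle x_g\rangle$ and $a_s=\alpha_s/4\pi$. From Eq. (2.15), $\langle x_\gamma\rangle=a(\frac43L+\frac{17}{9})$ at one loop. The second moments of the splitting functions through two loops [15] give
$$
\frac{dh}{d\ln\mu^2}=\kappa(1+4a_s)\langle x_\gamma\rangle+\frac{10}{9}a\kappa,\qquad
\frac{dg}{d\ln\mu^2}=S-(\gamma_q+\gamma_g)\,g,\tag{3.2}
$$
where
$$
S=\gamma_qh-\frac{40}{27}a_s\kappa\langle x_\gamma\rangle,\qquad
\gamma_q=\frac{32}{9}a_s+\Big(\frac{11744}{243}-\frac{416}{81}n_f\Big)a_s^2,\qquad
\gamma_g=n_f\Big(\frac23a_s+\frac{611}{81}a_s^2\Big).
$$
Since $h$ is now known, so is $S$. The solution is
$$
g(M_Z)=\int_{\mu_0^2}^{M_Z^2}\frac{d\mu^2}{\mu^2}\,WS+r\,W(\mu_0)h(\mu_0),\qquad
W(\mu)=\exp\Big[-\int_{\mu^2}^{M_Z^2}\frac{d\nu^2}{\nu^2}(\gamma_q+\gamma_g)\Big].\tag{3.3}
$$
The only unknown is the initial gluon share $r=g(\mu_0)/h(\mu_0)$, and positivity requires $0\le r\le1$.

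| $\mu$ [GeV] | 91.2 | 20.8 | 4.75 | 2.67 | 1.5 |
|---|---|---|---|---|---|
| $\alpha_s$ | 0.118 | 0.152 | 0.216 | 0.266 | 0.351 |
| $W$ | 1 | 0.789 | 0.568 | 0.484 | 0.391 |
| $10^6h_e$ | 1033 | 695 | 394 | 295 | 201 |
| $10^6S_e$ | 35.0 | 30.4 | 24.5 / 25.3 | 23.6 | 21.4 |
| $10^6h_\mu$ | 500 | 307 | 152 | 107 | 66 |
| $10^6S_\mu$ | 16.8 | 13.3 | 9.3 / 9.6 | 8.4 | 6.9 |

*Table 2. Ingredients of Eq. (3.3). Double entries at the bottom threshold refer to $n_f=5$ and $n_f=4$.*

We take $\mu_0=1.5$ GeV and apply Simpson's rule on each side of the bottom threshold:
$$
g_e(M_Z)\simeq(169+79\,r_e)\times10^{-6},\qquad g_\mu(M_Z)\simeq(72+26\,r_\mu)\times10^{-6}.\tag{3.4}
$$

| | $q+g$ | $q$ | $g$ |
|---|---|---|---|
| Electron, this work | 0.103 | 0.079–0.086 | 0.017–0.025 |
| Electron, Ref. [1] | 0.125 | 0.097 | 0.028 |
| Muon, this work | 0.050 | 0.040–0.043 | 0.0072–0.0098 |
| Muon, Ref. [1] | 0.041 | 0.035 | 0.0062 |

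*Table 3. Momentum fractions [%] at $M_Z$. The ranges cover every non-negative input. They do not include data errors or higher perturbative orders.*

A similar argument gives a bound at each $x$. Choose a perturbative $Q_0<\mu_0$ and assume $f_{j/\lambda}(z,Q^2,\mu_0)\ge0$ for $Q<Q_0$. Let $f_i^{\rm pert}$ be the evolved PDF obtained by omitting this region from Eq. (2.7) at $\mu_0$. It is calculable from the perturbative virtual-photon PDFs [16].

The omitted part evolves with the homogeneous QCD operator $E_{ij}(\mu,\mu_0)$, which is non-negative at leading order. It is linear in the positive measure $zf_{j/\lambda}\,dz$, whose total weight is $M_\lambda$. With leading-order evolution, therefore,
$$
0\le f_i(x,\mu)-f_i^{\rm pert}(x,\mu)\le a\sum_\lambda\int_0^{Q_0^2}\frac{dQ^2}{Q^2}\,M_\lambda(Q^2,\mu_0)\,\sup_{j,\;x<z<1}\frac{[E_{ij}\otimes\hat\phi_\lambda](x/z)}{z^2},\tag{3.5}
$$
where $\hat\phi_\lambda(y)=\phi_\lambda\,\theta(Q^2-Q_y^2)\ge0$. By Eq. (2.9), the only non-perturbative input to this bound is $R(s)$.

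## 4 Summary and conclusions

We have derived the hadronic boundary conditions for the PDFs of a lepton at order $\alpha^2$, with no infrared cutoff, model coupling or effective light-quark mass. The total colored momentum, Eq. (2.13), and the hadronic corrections to the photon and valence PDFs, Eq. (2.15), are fixed by the measured vacuum polarization. The colored momentum at the electroweak matching scale differs from the LL result of Ref. [1] by about 20% for both beams. Varying $\mu_{\rm QCD}$ or the infrared coupling does not reveal this shift.

The $x$ shape of the quark and gluon input at low virtuality is not determined by $R(s)$. It is defined by Eq. (2.7) and, under positivity, bounded as in Sec. 3.2. Fixing it requires data or lattice results on photon structure. For this reason we give no new prediction for jet cross sections, which probe that shape at small $x$. Any future $\overline{\rm MS}$ input for such a prediction must satisfy Eq. (2.13).

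## A The ultraviolet region

### A.1 Finite parts

Above the splitting point we set $m=0$ and $t=(1-y)Q^2/\mu^2$. Then $N_\epsilon=t^{-\epsilon}e^{\epsilon\gamma_E}/\Gamma(1-\epsilon)$, and we need only
$$
\int_1^\infty\frac{dt}{t^{1+j\epsilon}}=\frac1{j\epsilon},\qquad
\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}=1-\frac{\zeta_2}{2}\epsilon^2+\dots,\qquad
\frac{e^{2\epsilon\gamma_E}\Gamma(1+\epsilon)}{\Gamma(1-\epsilon)}=1+\mathcal O(\epsilon^3).
$$

For quark transverse momentum $l$, the squared transverse and longitudinal $\gamma^*\to q\bar q$ wave functions are, in units of $aN_ce_q^2$,
$$
\Big(1-\frac{2z\bar z}{1-\epsilon}\Big)\frac{l^2}{(l^2+z\bar zQ^2)^2},\qquad\frac{4z^2\bar z^2Q^2}{(l^2+z\bar zQ^2)^2}.
$$
We integrate over $l^2$ with the measure $N_\epsilon$, evaluated at $k_T=l$, and subtract the pole. In the same units,
$$
f_{q/T}=\frac{(p_z-\epsilon)\,G-p_z}{\epsilon},\qquad f_{q/L}=4z\bar z\,G,\qquad
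G=e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\Big(\frac{\mu^2}{z\bar zQ^2}\Big)^\epsilon.\tag{A.1}
$$
Up to terms of order $\epsilon$, the upper part of the $Q^2$ integral in Eq. (2.6) is then
$$
(P-\epsilon y)\Big[\frac{(p_z-\epsilon)e^{\epsilon w}}{2\epsilon^2}-\frac{p_z}{\epsilon^2}+\frac{\zeta_2p_z}{2}\Big]+\phi_L\frac{2z\bar z\,e^{\epsilon w}}{\epsilon}.
$$
Its $\epsilon^0$ term is Eq. (2.8).

The one-loop self-energy is $\Pi=(\kappa/\epsilon)\big[6\int_0^1dz\,z\bar z\,G-1\big]$, and
$$
6\int_0^1dz\,(z\bar z)^{1-\epsilon}=1+\frac53\epsilon+\Big(\frac{28}{9}-\zeta_2\Big)\epsilon^2+\dots
$$
It follows that
$$
\begin{aligned}
\int_1^\infty\frac{dt}{t}N_\epsilon\Pi&=\frac\kappa2\Big[-\frac1{\epsilon^2}+\frac{b+5/3}{\epsilon}+\frac{b^2}{2}+\frac{5b}{3}+\frac{28}{9}\Big],\\
\int_1^\infty\frac{dt}{t}N_\epsilon D&=\frac\kappa2\Big[\frac1\epsilon+b+\frac53\Big].
\end{aligned}\tag{A.2}
$$
Multiplying by $\phi_T=P-\epsilon y$ and by $\phi_L-\phi_T=-(1-\epsilon)y$, respectively, gives the finite parts
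$$
X_{\rm UV}=\frac\kappa2\Big[P\Big(\frac{b^2}{2}+\frac{5b}{3}+\frac{28}{9}\Big)-y\Big(b+\frac53\Big)\Big],\qquad
Y_{\rm UV}=-\frac{\kappa y}{2}\Big(b+\frac23\Big).\tag{A.3}
$$

### A.2 Checks against two-loop results

**Scale dependence.** At lowest order in $\alpha_s$, $d\Pi_0/d\ln\mu^2=\kappa$ and $dI/d\ln\mu^2=\Pi_0-\frac53\kappa$. Equation (2.13) then gives $dh/d\ln\mu^2=\kappa\langle x_\gamma\rangle+\frac{10}{9}a\kappa$. The last term is the abelian limit of the known pure-singlet moment $\frac{80}{27}C_FT_Fn_fa_s^2$ [15].

**A free heavy fermion.** Replace the hadrons by one fermion of unit charge and mass $M\gg m$. With $\tau=\ln(\mu^2/M^2)$, we have
$$
\kappa=\frac{2a}{3},\qquad\Pi_0=\kappa\tau,\qquad I=\kappa\Big(\frac{\tau^2}{2}-\frac{5\tau}{3}+\frac{28}{9}\Big).
$$
The PDFs are polynomials in $\tau$, so we may compare them at $\tau=0$. In units of $(\alpha/4\pi)^2$, the corrections in Eq. (2.15) become
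$$
\begin{aligned}
\delta f_\gamma(y)&=\frac43Pb^2+\frac89\Big(\frac{10}{y}-10+8y\Big)b+\frac1{27}\Big(\frac{448}{y}-448+344y\Big),\\
\delta f_\ell(x)&=\frac{1+x^2}{1-x}\Big(\frac23\ln^2x+\frac{20}{9}\ln x\Big)+\frac83(1-x)\ln x+\frac{224}{27(1-x)}+\frac{44-268x}{27}.
\end{aligned}
$$
For $C_FT_F=1$, these are the heavy-flavor matching functions $A^{(2)}_{gq,H}$ and $A^{{\rm NS},(2)}_{qq,H}$ of Ref. [17]. In the same limit Eq. (2.13) gives
$$
h=a\kappa\Big(\frac{143}{54}-\frac{112}{27}\Big)=-4\Big(\frac{\alpha}{4\pi}\Big)^2,
$$
which is the second moment of the pure-singlet function $A^{{\rm PS},(2)}_{Hq}$ [17].
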